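\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem 1.3}
\newtheorem*{introB}{Corollary 1.4}
\newtheorem*{introC}{Theorem 2.4}
\newtheorem*{introD}{Theorem 3.1}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observations}[theorem]{Observations}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\ar}{\operatorname{AR}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\un}{\underline n}
\newcommand{\um}{\underline m}
\newcommand{\NN}{\mathbb N}
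\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}

\begin{document}

\title[The Slope of Linear Growth]{Primary Decomposition: The Slope of
Linear Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponents of suitably chosen primary components of
$I_1^{n_1}\cdots I_t^{n_t}M\subseteq M$ are known to be at most
$k(n_1+\cdots+n_t)$ for some $k$. We prove three results about the
slope $k$: (1) Over any Noetherian ring the exponents are bounded, up to
an additive constant, by an explicit piecewise linear function built from
Rees valuations, and this function is exact up to a constant at isolated
primes; (2) If $I$ is generated by polynomials of degrees
$D_1\ge\cdots\ge D_r$ over a field, then every large power $I^n$ has a
primary decomposition in which each $P$-primary component, embedded or
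not, contains $P^{kn}$ with $k=D_1\cdots D_{\mu-1}D_r$ and
$\mu=\min\{r,\hgt P\}$, and this bound is sharp; (3) At an embedded prime
the least exponent may have an irrational slope, and it may have no slope
at all, even for an ideal of $\mathbb F_p[x,y,z]$.
\end{abstract}
\maketitle

\section*{0. Introduction}

In what follows, $R$ denotes a Noetherian ring, $M$ a finitely generated
$R$-module and $I_1,\dots,I_t$ ideals of $R$. Primary decompositions are
irredundant and minimal, and $0\in\NN$. For $\un=(n_1,\dots,n_t)$ we write
$I^{\un}=I_1^{n_1}\cdots I_t^{n_t}$ and $|\un|=n_1+\cdots+n_t$. A
non-positive power of an ideal is the unit ideal. For an integer $c$,
the vector $\un\pm c$ is obtained by adding $\pm c$ to each entry.

\begin{notation}
For a finitely generated $R$-module $E$ and a prime ideal $P$, put
\[
e_P(E)=\min\{e\in\NN \mid P^eE_P\cap H^0_P(E_P)=0\}.
\]
This number is positive exactly when $P\in\ass(E)$. For $P\in\ass(M/N)$,
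the number $e_P(M/N)$ is the least $e$ for which some $P$-primary
component of $N$ in $M$ contains $P^eM$ (see Observation 0.3(1)).
\end{notation}

The Linear Growth property asserts that there is a $k$ with
\[
e_P(M/I^{\un}M)\le k|\un| \qquad\text{for all $P$ and all $\un\in\NN^t$.}
\]
It is due to I. Swanson \cite{Sw}, and was extended by R. Y. Sharp
\cite{Sh}. Y. Yao \cite[Theorem 3.3]{Y1} derived it from the containment
\begin{equation}\label{yao}
J^{k|\un|}M\cap(I^{\un}M:_MJ^\infty)\subseteq I^{\un}M ,
\end{equation}
which he proved with one $k$ for all ideals $J$. It has since been
established for Ext and Tor modules \cite{Y2} and for permutable regular
sequences \cite{Po}. These proofs obtain $k$ from the Artin--Rees lemma
and do not estimate it. K. E. Smith and I. Swanson \cite{SS} asked what
$k$ is, and gave an explicit value for monomial ideals. Their question is
the subject of this paper.

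Recall that the Rees valuations of a non-zero ideal $\fa$ in a Noetherian
domain are the valuations given by the prime divisors of the normalized
blow-up of $\fa$ along which $\fa$ vanishes \cite[Chapter 10]{SH}. They
are finite in number, and we give them the value group $\mathbb Z$.

\begin{definition}
Let $J$ be an ideal of $R$. For each $\fp\in\ass(M)$ with
$J\not\subseteq\fp$, form in $R/\fp$ the product of $J$ and of those $I_i$
that are not contained in $\fp$, and take the Rees valuations $v$ of this
product for which $v(J)>0$. By convention $v(I_i)=0$ if
$I_i\subseteq\fp$. Letting $v$ run through all the valuations so
obtained, we set
\[
\rho_J(\un)=\max_v\ \frac{n_1v(I_1)+\cdots+n_tv(I_t)}{v(J)} ,
\]
an empty maximum being $0$. For a prime $P$, we write $\hat\rho_P$ for the
function defined in the same way over the completion $\hat R$ of $R_P$,
from the module $M\otimes\hat R$, the ideals $I_i\hat R$ and $J=P\hat R$.
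\end{definition}

Thus $\rho_J$ depends only on $\ass(M)$ and on the integral closures of
the ideals. In Section 1 we show that it can take the place of $k|\un|$ in
\eqref{yao}.

\begin{introA}
Let $R$ be excellent and $J$ an ideal of $R$. There is a $b\in\NN$ such
that
\[
J^eM\cap(I^{\un}M:_MJ^\infty)\subseteq J^sI^{\un}M
\]
for all $\un\in\NN^t$ and $e,s\in\NN$ with $e\ge\rho_J(\un)+s+b$.
\end{introA}

\begin{introB}[Explicit slope]
Let $R$ be any Noetherian ring. There is a $b\in\NN$ such that
$e_P(M/I^{\un}M)\le\hat\rho_P(\un)+b$ for all $P$ and all $\un\in\NN^t$.
If $P$ is minimal in $\ass(M/I^{\un}M)$, then also
$e_P(M/I^{\un}M)\ge\hat\rho_P(\un)$.
\end{introB}

At an isolated prime one is comparing the powers of two ideals with the
same radical, and the role of Rees valuations there goes back to Samuel,
Rees and Nagata (see \cite{CES}). The main content of the corollary is at
the embedded primes.

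In Section 2 we deduce the best slope for polynomial ideals with given
degrees. For integers $D_1\ge\cdots\ge D_r\ge1$ and $h\ge1$, put
\[
\kappa_h=D_1D_2\cdots D_{\mu-1}D_r,\qquad\text{where }\mu=\min\{h,r\}.
\]

\begin{introC}[Optimal slope]
Let $K$ be a field and let $I\subseteq S=K[x_1,\dots,x_d]$ be generated by
non-zero polynomials $f_1,\dots,f_r$ with $\deg f_i\le D_i$.
\begin{enumerate}
\item For all large $n$, the ideal $I^n$ has a primary decomposition in
which each $P$-primary component contains $P^{\kappa_hn}$, where
$h=\hgt P$.
\item For all $D_1,\dots,D_r$ and $1\le h\le\min\{d,r\}$, there are such
an ideal $I$ and a prime $P$ of height $h$ with $e_P(S/I^n)=\kappa_hn$ for
all $n$.
\end{enumerate}
\end{introC}

Hence $\kappa_d$ is the least $k$ that serves, for large $n$, for every
ideal with these degrees. In particular, for ideals generated in degrees
at most $D$ the least such $k$ is $D^d$. The number $\kappa_d$ is the
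exponent in J. Koll\'ar's sharp Nullstellensatz \cite{Ko}, which gives
$(\sqrt I)^{\kappa_d}\subseteq I$ when no $D_i$ equals $2$. That
containment controls the isolated components. The embedded components of
$I$ itself can need doubly exponential exponents (Remark 2.5), and Theorem
2.4 shows that this does not persist in the slope. A version for modules
and several ideals is given in Theorem 2.3.

One would like to go further and have an asymptotic formula for
$e_P(R/I^n)$ at every prime. For a homogeneous ideal of $S$ and the
homogeneous maximal ideal, this number is the saturation degree of $I^n$,
which is eventually linear (see \cite{HNT}). In Section 3 we show that in
general no such formula exists.

\begin{introD}[Oscillation]
Let $K$ be a field of characteristic $p>0$ and $q\ge3$ a power of $p$. In
$S=K[x,y,z]$ let $\fm=(x,y,z)$ and
\[
I=(x^2y^{q-1}-x^{2q},\ y^q,\ x^3y^{q-1}z)+(x^2,y)^{q+1}.
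\]
Then $e_\fm(S/I^n)=(q+1)n+(q-1)q^k+2$ whenever $k\in\NN$ and
$q^k\le n\le(q-1)q^k$. The set of limit points of $e_\fm(S/I^n)/n$ is the
interval $[q+2,\,2q]$.
\end{introD}

Example 3.3 gives an irrational slope in every characteristic. We do not
know whether the limit always exists for rings containing $\mathbb Q$.

We close the introduction with some standard facts.

\begin{observations}
(1) Let $E=M/N\ne0$. If a $P$-primary component $Q$ of $0$ in $E$ contains
$P^eE$, then $e\ge e_P(E)$. Indeed, $H^0_P(E_P)$ lies in the localizations
of all the other components, so it meets $Q_P$ in $0$. Conversely, choose
$e(P)\ge e_P(E)$ for each $P\in\ass(E)$. The $P$-primary submodules
$\ker(E\to E_P/P^{e(P)}E_P)$ then intersect in $0$. For otherwise the
intersection would contain an element whose annihilator is some
$P\in\ass(E)$, and this element would be non-zero in
$P^{e(P)}E_P\cap H^0_P(E_P)$. So the least exponents are attained in a
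single decomposition, as also follows from Compatibility \cite[Theorem
1.1]{Y1}. The same argument shows that
$J^eM\cap(N:_MJ^\infty)\subseteq N$ if $e\ge e_P(E)$ for all
$P\supseteq J$.

(2) Let $(R,P)\to(R',P')$ be a flat local map of Noetherian rings with
$\sqrt{PR'}=P'$, and let $E'=E\otimes R'$. Then
$(P^eE\cap H^0_P(E))\otimes R'=P^eE'\cap H^0_{P'}(E')$. Hence
$e_P(E)\le e_{P'}(E')$, with equality if $PR'=P'$.

(3) The set $\bigcup_{\un}\ass(M/I^{\un}M)$ is finite \cite[Theorem
3.5(2)]{Y1}.

(4) If $M\subseteq M'$ are finitely generated, there is a $c$ with
$I^{\un}M'\cap M\subseteq I^{\un-c}M$ for all $\un$. This holds because
$\bigoplus_{\un\in\NN^t}(I^{\un}M'\cap M)$ is finitely generated over the
Rees algebra $\bigoplus_{\un\in\NN^t}I^{\un}$.
\end{observations}

\section{An explicit slope}

The plan is to prove Theorem 1.3 first with a bounded loss in $\un$, by
working in codimension one on a blow-up, and then to remove the loss. For
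$M=R$ a domain, the first part amounts to Rees's comparison of powers with
their integral closures \cite{Re}. For general modules we use the next
lemma, a case of Grothendieck's finiteness theorem \cite[5.11]{EGA}.

\begin{lemma}
Let $A$ be an excellent ring whose nilradical $\fP$ is prime, let
$u\in A\setminus\fP$, and let $L$ be a finitely generated $A$-module with
$\ass(L)=\{\fP\}$. Inside $L_\fP$ put
$L^\#=L_u\cap\bigcap_\fq L_\fq$, where $\fq$ runs through the minimal
primes of $uA$. Then $u^cL^\#\subseteq L$ for some $c$.
\end{lemma}

\begin{proof}
It suffices to show that $L^\#$ is finitely generated. It is the kernel of
the difference map
$L_u\oplus\bigoplus_\fq L_\fq\to\bigoplus_\fq L_\fP$, and this kernel is
a left exact functor of $L$. The factors of the finite filtration
$L\cap\fP^jL_\fP$ of $L$ are torsion-free over $B=A/\fP$, so they embed
in free $B$-modules of finite rank. We may therefore take $L=B$.

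The normalization $\overline B$ is finite over $B$. Since $B$ is
universally catenary, a height one prime of $\overline B$ containing $u$
contracts to a height one prime of $B$, hence to one of the $\fq/\fP$. So
$B^\#$ lies in the localization of $\overline B$ at every height one
prime, and $B^\#\subseteq\overline B$.
\end{proof}

\begin{lemma}
Let $R$ be excellent. There is a $c\in\NN$ such that
\[
J^eM\cap(I^{\un}M:_MJ^\infty)\subseteq J^sI^{\un-c}M
\]
for all $\un\in\NN^t$ and $e,s\in\NN$ with $e\ge\rho_J(\un)+s+c$.
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} A primary decomposition $0=\bigcap Q_j$ embeds
$M$ in $M'=\bigoplus M/Q_j$, and the function $\rho_J$ of each $M/Q_j$ is
at most that of $M$. The assertion for the modules $M/Q_j$ gives it for
$M'$. It then follows for $M$, with a larger $c$, by Observation 0.3(4)
applied to the ideals $J,I_1,\dots,I_t$. So we may assume that
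$\ass(M)=\{\fp\}$ and, passing to $R/\ann(M)$, that $M$ is faithful. Now
$\fp$ is nilpotent, $R\subseteq R_\fp$ and $M\subseteq M_\fp$. We shall
take $c$ so large that $\fp^c=0$.

If $J\subseteq\fp$, the left side is zero. Assume $J\not\subseteq\fp$, so
that $(0:_MJ^\infty)=0$. Suppose that some $I_i\subseteq\fp$. For
$n_i\ge c$ the left side is zero. For $n_i<c$, replacing $I_i$ by $R$
enlarges the left side and changes neither the right side nor $\rho_J$.
Thus we may assume that none of the ideals $I_0:=J,I_1,\dots,I_t$ lies in
$\fp$.

Put $\fa=I_0I_1\cdots I_t$. For $\um=(s,\un)\in\NN^{t+1}$ write
$\mathbf I^{\um}=J^sI^{\un}$. We shall find $g\in R\setminus\fp$,
independent of $e$ and $\um$, such that
\begin{equation}\label{mult}
gf\in\mathbf I^{\um}M\quad\text{whenever}\quad
f\in J^eM\cap(I^{\un}M:_MJ^\infty)\ \text{ and }\ e\ge\rho_J(\un)+s.
\end{equation}
This is enough. Indeed, Observation 0.3(4) for $gM\subseteq M$ then gives
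$gf\in g\mathbf I^{\um-c}M$ for a fixed $c$. Hence
$f\in J^{s-c}I^{\un-c}M$, and we replace $s$ by $s+c$.

\emph{Step 2: the charts of the blow-up.} Choose for each $I_i$ a finite
set of generators lying outside $\fp$. (A generator in $\fp$ can be
altered by adding to it one that is not.) By a \emph{chart} we mean a
choice of one generator $a_i$ of $I_i$ for each $0\le i\le t$. Fix a chart
and put
\[
u=a_0a_1\cdots a_t,\qquad
A=R[I_0/a_0,\dots,I_t/a_t]=R[\fa/u]\subseteq R_\fp,\qquad
L=AM\subseteq M_\fp .
\]
Then $I_iA=a_iA$, and Lemma 1.1 applies with $\fP=\fp R_\fp\cap A$. Write
$a^{\un}=a_1^{n_1}\cdots a_t^{n_t}$ and $a^{\um}=a_0^sa^{\un}$.

The monoid $\Sigma=\{(k,\un)\in\NN^{t+1}\mid k\ge\rho_J(\un)\}$ is cut out
by finitely many rational linear inequalities, so it is finitely generated
by Gordan's lemma. Let $\fq$ be a minimal prime of $uA$ that contains
$a_0$. The normalization of the one-dimensional domain $(A/\fP)_\fq$ is an
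intersection of Rees valuation rings of $\fa(R/\fp)$. Their valuations
satisfy $v(a_i)=v(I_i)$ and $v(J)>0$. Hence, for $(k,\un)\in\Sigma$, the
element $a_0^k/a^{\un}$ is integral over $A_\fq$ modulo the nilpotent
ideal $\fp R_\fp$, and is therefore integral over $A_\fq$. As $\Sigma$ is
finitely generated, these elements generate a module-finite
$A_\fq$-subalgebra of $A_\fq[1/u]$. So there is a $c_1$ such that, for all
such $\fq$,
\begin{equation}\label{gordan}
u^{c_1}a_0^k/a^{\un}\in A_\fq\qquad\text{for all }(k,\un)\in\Sigma .
\end{equation}

Let $f$ be as in \eqref{mult} and put $\zeta=f/a^{\um}\in L_u$. Let $\fq$
be any minimal prime of $uA$. If $a_0\notin\fq$, then $\zeta\in L_\fq$,
because a power of $a_0$ multiplies $f$ into $a^{\un}L$. If $a_0\in\fq$,
then $u^{c_1}\zeta\in L_\fq$ by \eqref{gordan}, because
$\zeta\in(a_0^{e-s}/a^{\un})L$ and $(e-s,\un)\in\Sigma$. Thus
$u^{c_1}\zeta\in L^\#$. By Lemma 1.1 a fixed power of $u$ multiplies
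$\zeta$ into $L$. Taking the product of these powers over all charts, we
obtain a fixed $g_0\notin\fp$ with
\begin{equation}\label{charts}
g_0f\in a^{\um}L\qquad\text{in every chart.}
\end{equation}

\emph{Step 3: return to $M$.} Let
$\mathcal A=\bigoplus_{\underline l\in\NN^{t+1}}\mathbf I^{\underline l}$,
and let $\mathfrak n$ be the ideal of $\mathcal A$ generated by the
component $\fa$ of degree $(1,\dots,1)$. It is generated by the elements
$u$ of the charts, placed in that degree. For $0\le i\le t$ consider the
finitely generated $\mathcal A$-module
$G_i=\bigoplus_{\underline l}\mathbf I^{\underline l}M/
I_i\mathbf I^{\underline l}M$. Its submodule $H^0_{\mathfrak n}(G_i)$ is
finitely generated and killed by a power of $\mathfrak n$. So there is a
$c_2$ such that each $H^0_{\mathfrak n}(G_i)$ vanishes in every degree
whose entries are all at least $c_2$.

Choose $g_1\in\fa^{c_2}\setminus\fp$ and put $g=g_0g_1$. Then
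$gf\in\fa^{c_2}M$. By \eqref{charts}, $gf\in a^{\um+c_2}L$ in every chart.
Since $L=\bigcup_ku^{-k}\fa^kM$, it follows that
\[
u^kgf\in\mathbf I^{\um+c_2+k}M\qquad\text{for every chart and all large }k.
\]
Suppose that $gf\in\mathbf I^{\underline l}M$, where
$c_2\le l_j\le m_j+c_2$ for all $j$ and $l_i<m_i+c_2$ for some $i$. The
last display shows that the class of $gf$ in $(G_i)_{\underline l}$ lies
in $H^0_{\mathfrak n}(G_i)$. This class is therefore zero, and we may
raise $l_i$ by one. Starting from $\underline l=(c_2,\dots,c_2)$, we reach
$gf\in\mathbf I^{\um+c_2}M$. This proves \eqref{mult}.
\end{proof}

\begin{theorem}
Let $R$ be excellent and $J$ an ideal of $R$. There is a $b\in\NN$ such
that
\[
J^eM\cap(I^{\un}M:_MJ^\infty)\subseteq J^sI^{\un}M
\]
for all $\un\in\NN^t$ and $e,s\in\NN$ with $e\ge\rho_J(\un)+s+b$.
\end{theorem}

\begin{proof}
Take $c$ from Lemma 1.2. The modules
\[
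\mathcal M=\bigoplus_{\un\in\NN^t}I^{\un}M\ \subseteq\
\mathcal M'=\bigoplus_{\un\in\NN^t}I^{\un-c}M
\]
are finitely generated over $\bigoplus_{\un\in\NN^t} I^{\un}$, the second
by its components in the degrees with all entries at most $c$. Put
$\mathcal N=(\mathcal M:_{\mathcal M'}J^\infty)$ and choose $c'$ with
$J^{c'}\mathcal N\subseteq\mathcal M$. By the Artin--Rees lemma there is a
$c''$ such that, for all $s\in\NN$,
\[
J^{s+c'+c''}\mathcal M'\cap\mathcal N\subseteq J^{s+c'}\mathcal N
\subseteq J^s\mathcal M .
\]
Let $b=c+c'+c''$. If $e\ge\rho_J(\un)+s+b$, then Lemma 1.2 places
$J^eM\cap(I^{\un}M:_MJ^\infty)$ in the degree $\un$ component of the left
side.
\end{proof}

\begin{corollary}[Explicit slope]
Let $R$ be any Noetherian ring. There is a $b\in\NN$ such that
$e_P(M/I^{\un}M)\le\hat\rho_P(\un)+b$ for all $P$ and all $\un\in\NN^t$.
If $P$ is minimal in $\ass(M/I^{\un}M)$, then also
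$e_P(M/I^{\un}M)\ge\hat\rho_P(\un)$.
\end{corollary}

\begin{proof}
By Observation 0.3(3) we may fix $P$. By Observation 0.3(2) we may assume
that $(R,P)$ is a complete local ring, hence excellent. The upper bound is
Theorem 1.3 with $J=P$ and $s=0$.

Suppose that $P$ is minimal, and put $e=e_P(M/I^{\un}M)$. Then
$P^eM\subseteq I^{\un}M$. Let $V$ be the ring of a valuation $v$ in
Definition 0.2. The quotient of $M\otimes V$ by its torsion is a non-zero
free $V$-module, so $P^eV\subseteq I^{\un}V$. Hence
$e\,v(P)\ge\sum n_iv(I_i)$.
\end{proof}

\begin{remark}
(1) By Observation 0.3(1), the exponent $k|\un|$ in \eqref{yao} can be
replaced, over any Noetherian ring and with one $b$ for all $J$, by any
integer that is at least $\hat\rho_P(\un)+b$ for every
$P\in\ass(M/I^{\un}M)$ containing $J$.

(2) For the Artin--Rees numbers of \cite[Definition 3.1]{Y1}, Theorem 1.3
gives $\ar(J,I^{\un}M\subseteq M)\le\lceil\rho_J(\un)\rceil+b$ over an
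excellent ring.

(3) Let $F_\bullet$ be a complex of finitely generated free modules and
let $C$ be the cokernel of $F_{i+1}\otimes M\to F_i\otimes M$. Then
$H_i(F_\bullet\otimes M/I^{\un}M)$ is a submodule of $C/I^{\un}C$. Since
$e_P$ does not increase on passing to a submodule, Corollary 1.4 for $C$
gives explicit slopes for the Ext and Tor modules of \cite{Y2}.
\end{remark}

\section{The optimal slope in polynomial rings}

In this section $S=K[x_1,\dots,x_d]$, where $K$ is any field. The degree
of an affine variety is that of its projective closure. For a finitely
generated $S$-module $E$, we let $\delta(E)$ be the largest degree of a
variety $V(\fp)$ with $\fp\in\ass(E)$, and $\delta(0)=0$.

We use B\'ezout's inequality \cite[Section 12.3]{Fu} in two forms. First,
if $X$ is a variety and $G_1,\dots,G_k$ are polynomials of degrees at most
$\gamma_1,\dots,\gamma_k\ge1$, then the degrees of the irreducible
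components of $X\cap V(G_1,\dots,G_k)$ have sum at most
$\gamma_1\cdots\gamma_k\deg X$. Second, if $k=\dim X$ and $X$ is a curve
or an affine space, the same number bounds the sum of the lengths of the
intersection at its isolated points.

\begin{lemma}
Let $P\subset S$ be a prime of height $h$. There are an algebraically
closed field $K'\supseteq K$ and a flat injective $K$-algebra map
$S\to S'=K'[x_1,\dots,x_h]$, which does not increase degrees, with the
following property. If $\fm=(x_1,\dots,x_h)S'$, if $E$ is a finitely
generated $S$-module and $E'=E\otimes S'$, then
\[
e_P(E)\le e_\fm(E'),\qquad\dim E_P=\dim E'_\fm,\qquad
\delta(E')\le\delta(E).
\]
\end{lemma}

\begin{proof}
Number the variables so that $x_{h+1},\dots,x_d$ give a transcendence
basis of $S/P$, and let $K'$ be the algebraic closure of
$K(x_{h+1},\dots,x_d)$. Then $S'$ is free and integral over a localization
of $S$ in which $P$ is maximal. After a translation of coordinates, $\fm$
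lies over $P$. The map $S_P\to S'_\fm$ is flat with zero-dimensional
closed fibre, which gives the first two assertions.

By flatness, each prime in $\ass(E')$ is associated to $S'/\fp S'$ for
some $\fp\in\ass(E)$. All the associated primes of $S'/\fp S'$ lie over
$\fp$, so they are minimal by incomparability. Finally, $V(\fp S')$ is the
intersection of $V(\fp)_{K'}$ with an affine linear subspace, so its
components have degree at most $\deg V(\fp)$.
\end{proof}

The next lemma realizes a Rees valuation on a curve of bounded degree.
Degree estimates for the divisors of a normalized blow-up are also the
basis of the Nullstellensatz of L. Ein and R. Lazarsfeld \cite{EL}.

\begin{lemma}
Let $K$ be algebraically closed. Let $I_0=\fm$ be the ideal generated by
the variables, and fix finite sets of generators of $I_1,\dots,I_t$. Let
$X=V(\fp)$ be a variety of dimension $l$ such that no $I_i$ lies in $\fp$.
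Let $v$ be a Rees valuation of $I_0I_1\cdots I_t(S/\fp)$ with $v(\fm)>0$.
For each $i\ge0$ choose any generator $a_i$ of $I_i$ with
$v(a_i)=v(I_i)$.
\begin{enumerate}
\item There are $l-1$ fractions $z_j=g_j/a_{i_j}$, with $g_j$ one of the
generators of $I_{i_j}$, whose residues at $v$ are algebraically
independent over $K$.
\item Put $K_1=K(z_1,\dots,z_{l-1})$ and
$G_j=g_j-z_ja_{i_j}\in K_1[x_1,\dots,x_d]$. Then
$Z=X_{K_1}\cap V(G_1,\dots,G_{l-1})$ has a one-dimensional irreducible
component $C$ such that every $f\in S\setminus\fp$ is non-zero on $C$ and
satisfies $v(f)\le\deg C\cdot\deg f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $A=(S/\fp)[I_0/a_0,\dots,I_t/a_t]$ is a chart of the blow-up and
lies in the valuation ring of $v$. So this valuation ring is a
localization of the finite extension $\overline A$ at a height one prime.
Its residue field therefore has transcendence degree $l-1$ over $K$ and is
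algebraic over the image of $A$. The variables have residue zero, so that
image is generated by the residues of the fractions. This proves (1).

By (1), the $z_j$ are algebraically independent and $v$ is trivial on
$K_1$. Let $\Gamma$ be the $K_1$-algebra generated by $S/\fp$ in the
function field $K(X)$. It is the coordinate ring of an integral curve
$C\subseteq\mathbb A^d_{K_1}$ contained in $Z$. Put $a=\prod_j a_{i_j}$.
For indeterminates $T_j$ we have
\[
(S/\fp)_a[T_1,\dots,T_{l-1}]/(g_j-T_ja_{i_j}\mid 1\le j\le l-1)
\cong(S/\fp)_a .
\]
Inverting the non-zero elements of $K[T_1,\dots,T_{l-1}]$ shows that $Z$
and $C$ coincide where $a\ne0$. So $C$ is a component of $Z$.

The valuation ring of $v$ contains $\Gamma$, so it is a localization of
the Dedekind domain $\overline\Gamma$. For $f\in S\setminus\fp$ we obtain
\[
v(f)\le\dim_{K_1}\overline\Gamma/f\overline\Gamma
=\dim_{K_1}\Gamma/f\Gamma\le\deg C\cdot\deg f .\qedhere
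\]
\end{proof}

\begin{theorem}
Let $M$ be a finitely generated $S$-module, and let $I_1,\dots,I_t$ be
generated in degrees at most $D$, where $D\ge1$. There is a $b\in\NN$ such
that
\[
e_P(M/I^{\un}M)\le\delta(M)\,D^{\dim M_P}\,|\un|+b
\]
for all $\un\in\NN^t$ and all $P\in\ass(M/I^{\un}M)$.
\end{theorem}

\begin{proof}
By Observation 0.3(3) and Lemma 2.1, we may assume that $K$ is
algebraically closed and that $P=\fm$ is the ideal of the origin. Let $v$
be a valuation occurring in $\rho_\fm$, belonging to $\fp\in\ass(M)$. Then
$\fp\subset\fm$, so $l=\dim V(\fp)\le\dim M_\fm$. Apply Lemma 2.2 to those
$I_i$ that are not contained in $\fp$. By B\'ezout's inequality,
$\deg C\le\delta(M)D^{l-1}$, and so $v(I_i)\le\delta(M)D^l$ for all $i$.
As $v(\fm)\ge1$, we get
$\rho_\fm(\un)\le\delta(M)D^{\dim M_\fm}|\un|$. Now use Theorem 1.3.
\end{proof}

For the powers of one ideal the constant $b$ can be removed. The reason is
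that B\'ezout's inequality is strict at an embedded prime.

\begin{theorem}[Optimal slope]
Let $I\subseteq S$ be generated by non-zero polynomials $f_1,\dots,f_r$
with $\deg f_i\le D_i$, where $D_1\ge\cdots\ge D_r\ge1$.
\begin{enumerate}
\item For all large $n$, the ideal $I^n$ has a primary decomposition in
which each $P$-primary component contains $P^{\kappa_hn}$, where
$h=\hgt P$.
\item For all $D_1,\dots,D_r$ and $1\le h\le\min\{d,r\}$, there are such
an ideal $I$ and a prime $P$ of height $h$ with $e_P(S/I^n)=\kappa_hn$ for
all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Observations 0.3(1) and (3), it suffices to fix a prime $P$
associated to some power of $I$ and to show that
$e_P(S/I^n)\le\kappa_hn$ for large $n$. By Lemma 2.1 we may assume that
$K$ is algebraically closed, that $d=h$, and that $P=\fm$ is the ideal of
the origin. Put $\mu=\min\{h,r\}$.

\emph{Case 1: $\fm$ is minimal over $I$.} Then $\mu=h$. Since $K$ is
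infinite, $f_r$ can be completed to a system of parameters of $S_\fm$ by
$h-1$ linear combinations of $f_1,\dots,f_{r-1}$ over $K$. After row
reduction, the $i$-th of them involves only $f_i,\dots,f_{r-1}$, so it has
degree at most $D_i$. By B\'ezout's inequality, $S_\fm/IS_\fm$ has length
at most $\kappa_h$. Hence $\fm^{\kappa_h}\subseteq IS_\fm$, and
$e_\fm(S/I^n)\le\kappa_hn$ for all $n$.

\emph{Case 2: $\fm$ is not minimal over $I$, and $D_r\ge2$.} Here
$\hgt(IS_\fm)<h$. Also $\hgt(IS_\fm)<r$, since the powers of a complete
intersection in $S_\fm$ have no embedded primes. Thus
$\hgt(IS_\fm)<\mu$.

Let $v$ be a Rees valuation of $\fm I$ with $v(\fm)>0$. Apply Lemma 2.2
with $\fp=0$ and $a_1=f_k$, where $k$ is the largest index with
$v(f_k)=v(I)$. Suppose that $\beta$ of the $h-1$ fractions $z_j$ come from
$I$, and the others from $\fm$. The fraction $f_i/f_k$ has constant
residue when $i\ge k$. So the $\beta$ fractions are of the form $f_i/f_k$
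with distinct indices $i<k$, and the corresponding $G_j$ have degrees at
most $D_i$. The other $G_j$ are linear forms. Hence $\beta\le\mu-1$, and
the components of $Z$ have total degree at most $D_1\cdots D_\beta$. We
claim that
\begin{equation}\label{strict}
\deg C<D_1\cdots D_{\mu-1}.
\end{equation}
This is clear if $\beta<\mu-1$, since all $D_i\ge2$. Let $\beta=\mu-1$,
and let $W$ be the intersection of $V(I)_{K_1}$ with the $h-\mu$
hyperplanes $G_j=0$ that come from $\fm$. These pass through the origin,
so $\dim W\ge\mu-\hgt(IS_\fm)\ge1$. We have $W\subseteq Z$, while
$W\cap C$ is finite because $f_r$ vanishes on $W$ and is non-zero on $C$.
So $Z$ has a component other than $C$, and \eqref{strict} follows.

Consequently $v(I)\le v(f_r)\le D_r\deg C\le\kappa_h-D_r$. Theorem 1.3
now gives
\[
e_\fm(S/I^n)\le(\kappa_h-D_r)n+b ,
\]
and this is at most $\kappa_hn$ for large $n$.

\emph{Case 3: $D_r=1$.} The $f_i$ with $D_i=1$ are linear forms. We may
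assume that they span the same space as $x_{h'+1},\dots,x_h$, where
$h'<h$. Let $S_0=K[x_1,\dots,x_{h'}]$, with $\fm_0$ the ideal of the
origin, and write $I=I'S+(x_{h'+1},\dots,x_h)$, where $I'\subseteq S_0$ is
generated by the non-zero images of the other $f_i$. Grading by the
monomials in $x_{h'+1},\dots,x_h$, we have
$S/I^n=\bigoplus_{|\alpha|<n}x^\alpha\,S_0/(I')^{n-|\alpha|}$, and hence
\[
e_\fm(S/I^n)\le\max_{1\le j\le n}\bigl(n-j+e_{\fm_0}(S_0/(I')^j)\bigr).
\]
If $I'=0$, the right side is at most $n$. Otherwise Cases 1 and 2 give
$e_{\fm_0}(S_0/(I')^j)\le\kappa'j$ for large $j$. Here $\kappa'$ is a
non-empty product of at most $\mu-1$ of the numbers $D_i\ge2$, with
distinct indices, so $2\le\kappa'\le\kappa_h$. The terms with large $j$
are thus at most $\kappa_hn$. The others are at most $n$ plus a constant,
which is less than $\kappa_hn$ for large $n$.

(2) We use the familiar chain of equations from the effective
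Nullstellensatz (cf.\ \cite{Ko}). Let $P=(x_1,\dots,x_h)$ and
\[
I=(x_2-x_1^{D_1},\ \dots,\ x_h-x_{h-1}^{D_{h-1}},\
x_h^{D_h},\ \dots,\ x_h^{D_r}).
\]
Modulo the first $h-1$ generators, $S_P$ becomes a discrete valuation ring
with uniformizer $x_1$, and $I$ becomes $(x_1^{\kappa_h})$. So
$P^e\subseteq I^nS_P$ forces $e\ge\kappa_hn$. Case 1 gives the opposite
inequality.
\end{proof}

\begin{remark}
The restriction to large $n$ is necessary. For a homogeneous ideal $I$ and
the homogeneous maximal ideal $\fm$, the number $e_\fm(S/I)$ is the
saturation degree of $I$. The regularity of $I$ is the largest saturation
degree among $I$ and its generic linear sections \cite{BS1}. The
construction of E. Mayr and A. Meyer gives ideals generated in bounded
degree whose regularity is doubly exponential in the number of variables
\cite{BS2}. So no singly exponential bound on $e_P(S/I)$ is possible.
\end{remark}

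\section{Oscillation and irrational slopes}

At an embedded prime, the computation of the least exponent can be a
problem in Diophantine approximation. The ideal below is built to encode
the rational approximations to the series $\sum_{i\ge0}T^{q^i}$. This is
K. Mahler's example \cite{Ma} showing that Liouville's inequality cannot
be improved in positive characteristic.

\begin{theorem}[Oscillation]
Let $K$ be a field of characteristic $p>0$ and $q\ge3$ a power of $p$. In
$S=K[x,y,z]$ let $\fm=(x,y,z)$ and
\[
I=(x^2y^{q-1}-x^{2q},\ y^q,\ x^3y^{q-1}z)+(x^2,y)^{q+1}.
\]
Then $e_\fm(S/I^n)=(q+1)n+(q-1)q^k+2$ whenever $k\in\NN$ and
$q^k\le n\le(q-1)q^k$. The set of limit points of $e_\fm(S/I^n)/n$ is the
interval $[q+2,\,2q]$.
\end{theorem}

\begin{proof}
Grade $B=K[x,y]$ by giving $x$ weight $1$ and $y$ weight $2$. Put
\[
f=x^2y^{q-1}-x^{2q},\qquad g=y^q,\qquad w=x^3y^{q-1},
\]
which have weights $2q$, $2q$ and $2q+1$. In $B$ let
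$\fa=(f,g)+(x^2,y)^{q+1}$ and $\fb=\fa+(w)$, so that
$I=\fa\oplus z\fb\oplus z^2\fb\oplus\cdots$. Let $U_n$ be the $K$-span of
the products $f^ig^{n-i}$. We fix $n\ge1$ and first compute $I^n$.

The ideal $(x^2,y)^{q+1}$ is the sum of the $B_j$ with $j\ge2q+2$. Since
$f,g$ is a regular sequence, the Hilbert series of $B/(f,g)$ is a
polynomial of degree $4q-3$. Hence $B_j=U_1B_{j-2q}$ for $j\ge4q-2$. By
induction on $n$, $B_j\subseteq\fa^n$ for $j\ge2qn+2$. It follows that the
ideals $\fa^{n-i}\fb^i$, for $0\le i\le n$, agree in every weight except
$2qn+1$. In that weight the component is $xU_n$ if $i=0$, and
$xU_n+wU_{n-1}$ if $i\ge1$. Therefore
\[
I^n=\fa^n\oplus z\fb^n\oplus z^2\fb^n\oplus\cdots .
\]
The module $\fb^nS/I^n$ is killed by $\fm$, and $z$ is regular on
$S/\fb^nS$. So $(I^n:\fm^\infty)=\fb^nS$. These ideals and the powers of
$\fm$ are homogeneous both for the weight and for the degree in $z$.
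Hence $e_\fm(S/I^n)-1$ is the largest $\fm$-adic order of an element of
$(xU_n+wU_{n-1})\setminus xU_n$.

Put $u=x^2/y$ and $T=f/g=u-u^q$, and note that $w=xug$. Since
$u\notin K(T)$, the elements in question are exactly the
\[
xy^{qn}\bigl(P_0(T)+uP_1(T)\bigr),\qquad
\deg P_0\le n,\quad\deg P_1\le n-1,\quad P_1\ne0 .
\]
The monomial $xy^{qn}u^j=x^{2j+1}y^{qn-j}$ has order $qn+1+j$. Moreover
$K[[u]]=K[[T]]$, and in this ring $u=\sum_{i\ge0}T^{q^i}$. Thus
\begin{equation}\label{pade}
e_\fm(S/I^n)=qn+2+\omega(n),\qquad
\omega(n)=\max\ \ord_T(P_0+uP_1),
\end{equation}
where the maximum is taken over the pairs $P_0,P_1$ above.

Let $q^k\le n\le(q-1)q^k$ and $u_k=\sum_{i=0}^kT^{q^i}$. Write
\[
P_0+uP_1=H+(u-u_k)P_1,\qquad H=P_0+u_kP_1 .
\]
We have $\deg H\le n-1+q^k<q^{k+1}=\ord_T(u-u_k)$. So if $H\ne0$, the
order of $P_0+uP_1$ is less than $q^{k+1}$. If $H=0$, then
$\deg P_1\le n-q^k$, and the order is at most $n-q^k+q^{k+1}$. This value
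is attained by $P_1=T^{n-q^k}$ and $P_0=-u_kP_1$. Hence
$\omega(n)=n+(q-1)q^k$, which is the stated formula. It also shows that
every point of $[2,q]$ is a limit point of $\omega(n)/n$.

It remains to see that $2n\le\omega(n)\le qn$ for all $n\ge1$. The upper
bound holds because $P_0+uP_1$ is a non-zero polynomial in $u$ of degree
at most $qn$. For the lower bound, having order at least $2n$ imposes $2n$
linear conditions on $2n+1$ coefficients. A non-zero solution has
$P_1\ne0$, since $\deg P_0<2n$.
\end{proof}

\begin{remark}
In Theorem 3.1, the ideal $I$ has the same integral closure as
$(x^2,y)^q$. The Rees valuations of $\fm(x^2,y)^q$ centered at $\fm$ are
the monomial valuations with weights $(1,1,1)$ and $(1,2,1)$. So
$\rho_\fm(n)=2qn$, and the bound of Theorem 1.3 is attained, up to the
additive constant, at the embedded prime $\fm$ for all $n=q^k$.
\end{remark}

When the slope does exist, it need not be rational. The use of abelian
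surfaces to produce irrational asymptotic invariants is due to S. D.
Cutkosky; see \cite{CEL}.

\begin{example}
Let $K$ be algebraically closed, of any characteristic, and let $X$ be the
product of an elliptic curve with itself. The fibres $F_1,F_2$ of the two
projections and the diagonal $\Delta$ have self-intersection $0$ and
pairwise intersection $1$. Put
\[
H=c(F_1+2F_2),\qquad L=c(F_1+F_2+\Delta),
\]
with $c$ so large that the section rings of both ample divisors are
generated in degree one. Then $(L-sH)^2=2c^2(2s^2-6s+3)$, whose smaller
root is $\tau=(3-\sqrt3)/2$. So $L-sH$ is ample for $0\le s<\tau$ and is
not nef for $s>\tau$. On an abelian surface, ample divisors have sections
and effective divisors are nef. Hence, for $n\ge1$ and $j\ge0$,
\begin{equation}\label{tau}
H^0(X,nL-jH)\ne0\quad\Longleftrightarrow\quad j<\tau n .
\end{equation}

Let $B=\bigoplus_{j\ge0}H^0(X,jH)$ and $0\ne\sigma\in B_1$. Choose $a$
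with $aH-L$ very ample, and a section $w$ of $aH-L$ whose divisor has no
component in common with that of $\sigma$. Put
\[
R=B[x,z]/(x^2-\sigma),\qquad P=(B_1,x,z),\qquad
I=wH^0(X,L)R,\qquad M=P .
\]
Grade $R$ by giving $B_1$ degree $2$ and $x,z$ degree $1$, and let
$n\ge1$. The ideal $I^n$ is generated in a single degree by
$W_n=w^nH^0(X,nL)\subseteq B_{an}$. As $z$ is regular on $R/I^n$, we have
$(I^nM:_MP^\infty)=I^n$. So $e_P(M/I^nM)$ is the least $e$ with
$P^{e+1}\cap I^n\subseteq PI^n$. By homogeneity, this is the largest $e$
with $P^e\cap W_n\ne0$.

The ideal $P^e$ is spanned by the spaces $x^iz^kB_l$ with $i+k+l\ge e$.
Hence $P^{an+j}\cap B_{an}=\sigma^jB_{an-j}$ for $j\ge0$. By the choice of
$w$, this space meets $W_n$ non-trivially exactly when
$H^0(X,nL-jH)\ne0$. By \eqref{tau},
\[
e_P(M/I^nM)=\Bigl\lfloor\Bigl(a+\frac{3-\sqrt3}{2}\Bigr)n\Bigr\rfloor
\qquad\text{for all }n\ge1 .
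\]
So the least exponent need not be eventually quasi-linear in any
characteristic.
\end{example}

\begin{thebibliography}{EGA}

\bibitem[BS1]{BS1} D. Bayer and M. Stillman, \emph{A criterion for
detecting $m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

\bibitem[BS2]{BS2} D. Bayer and M. Stillman, \emph{On the complexity of
computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem[CES]{CES} C. Ciuperc\u a, F. Enescu and S. Spiroff,
\emph{Asymptotic growth of powers of ideals}, Illinois J. Math.
\textbf{51} (2007), 29--39.

\bibitem[CEL]{CEL} S. D. Cutkosky, L. Ein and R. Lazarsfeld,
\emph{Positivity and complexity of ideal sheaves}, Math. Ann.
\textbf{321} (2001), 213--234.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{A geometric effective
Nullstellensatz}, Invent. Math. \textbf{137} (1999), 427--448.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed.,
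Springer, 1998.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[HNT]{HNT} L. T. Hoa, H. D. Nguyen and N. V. Trung,
\emph{Saturation degree of powers of graded ideals}, arXiv:2610.26532.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Sharp effective Nullstellensatz},
J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem[Ma]{Ma} K. Mahler, \emph{On a theorem of Liouville in fields of
positive characteristic}, Canad. J. Math. \textbf{1} (1949), 397--400.

\bibitem[Po]{Po} T. Polstra, \emph{Primary decompositions of regular
sequences}, arXiv:2301.02285.

\bibitem[Re]{Re} D. Rees, \emph{A note on analytically unramified local
rings}, J. London Math. Soc. \textbf{36} (1961), 24--28.

\bibitem[Sh]{Sh} R. Y. Sharp, \emph{Injective modules and linear growth of
primary decompositions}, Proc. Amer. Math. Soc. \textbf{128} (2000),
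717--722.

\bibitem[SS]{SS} K. E. Smith and I. Swanson, \emph{Linear bounds on growth
of associated primes}, Comm. Algebra \textbf{25} (1997), 3071--3079.

\bibitem[Sw]{Sw} I. Swanson, \emph{Powers of ideals. Primary
decompositions, Artin--Rees lemma and regularity}, Math. Ann.
\textbf{307} (1997), 299--313.

\bibitem[SH]{SH} I. Swanson and C. Huneke, \emph{Integral Closure of
Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser.
\textbf{336}, Cambridge University Press, 2006.

\bibitem[Y1]{Y1} Y. Yao, \emph{Primary decomposition: compatibility,
independence and linear growth}, Proc. Amer. Math. Soc. \textbf{130}
(2002), 1629--1637.

\bibitem[Y2]{Y2} Y. Yao, \emph{Primary decomposition II: primary
components and linear growth}, J. Pure Appl. Algebra \textbf{205} (2006),
226--242.

\end{thebibliography}

\end{document}
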